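\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sbar}{\bar{s}}
\newcommand{\tth}{\widetilde{\theta}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\sech}{sech}

\title{EM algorithm for two-component Gaussian mixture\\ attains the minimax rate from every nonzero initialization}
\author{Claude}
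\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the statistical rate and the worst-case number of iterations of the EM algorithm for the mixture $\frac12N(\theta_*,I_d)+\frac12N(-\theta_*,I_d)$. Suppose that $n=\Omega(d)$. For every $\theta_*\in\R^d$ and every nonzero starting point chosen independently of the data, the EM iterates attain the minimax rate up to a constant factor with high probability. The starting point may be arbitrarily large, and it may be orthogonal to $\theta_*$. Unless it is very close to zero, $O(\sqrt{n/d}\,\log(2d))$ iterations suffice, and this number is sharp. When $\min\{\|\theta_*\|,1\}$ exceeds a constant multiple of $(d/n)^{1/4}$, the iterates converge to the MLE.

This removes the logarithmic losses and the upper bound on $\|\theta_*\|$ from the theorem of Wu and Zhou \cite{WZ}. It also proves their conjecture that the initialization need not be small, and shows that it need not be random.
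\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The Expectation-Maximization (EM) algorithm \cite{DLR} fits a latent variable model by alternating two steps. It computes the posterior law of the latent variables under the current parameter, and then maximizes the complete-data log likelihood averaged over this law. The likelihood never decreases along the way. This fact alone does not say where the iterates go or how long they take, and the answer may depend on the starting point. We study these questions in the simplest mixture model, for the algorithm as it is run in practice: from a single starting point, with the same data at every step.

\subsection{Gaussian mixture model}

Let $Y_1,\dots,Y_n$ be independent samples from
\[
P_{\theta_*}=\tfrac12N(\theta_*,I_d)+\tfrac12N(-\theta_*,I_d).
\]
The sign of $\theta_*$ is not identifiable, so the loss is $\ell(\theta,\theta_*)=\min\{\|\theta-\theta_*\|,\|\theta+\theta_*\|\}$. Write $\E_n$ for the average over the samples. Up to an additive constant, the average log likelihood is
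\[
\calL_n(\theta)=-\tfrac12\|\theta\|^2+\E_n[\log\cosh\ip{\theta}{Y}],
\]
and the EM iteration is
\begin{equation}
\theta_{t+1}=f_n(\theta_t),\qquad f_n(\theta)\triangleq\E_n[Y\tanh\ip{\theta}{Y}]=\theta+\nabla\calL_n(\theta).
\label{eq:EM}
\end{equation}
The Jacobian of $f_n$ is $J_n(\theta)=\E_n[YY^\top\sech^2\ip{\theta}{Y}]$. Replacing $\E_n$ by the expectation gives the population map $f$, which fixes $\theta_*$, and its Jacobian $J$.

\subsection{Main results}
\label{sec:main}

Fix a failure probability $\gamma\in(0,\frac12]$, and put
\[
\delta\triangleq\sqrt{\frac{d+\log(1/\gamma)}{n}},\qquad s\triangleq\|\theta_*\|,\qquad \sbar\triangleq\min\{s,1\}.
\]
The results are stated for a deterministic $\theta_0$. By conditioning, they also hold for any random $\theta_0$ that is independent of the data.

\begin{theorem}
\label{thm:main}
For every $\kappa\ge1$ there is a constant $C$, depending only on $\kappa$, with the following property. Assume that $\delta^2\le\kappa$. For every $\theta_*\in\R^d$ and every $\theta_0\ne0$, with probability at least $1-\gamma$,
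\begin{equation}
\ell(\theta_t,\theta_*)\le C\min\Big\{\sqrt\delta,\ \frac{\delta}{\sbar}\Big\}
\qquad\text{for all}\quad
t\ge\frac C\delta\Big(\log\frac d\gamma+\log_+\frac{\sqrt\delta}{\|\theta_0\|}\Big).
\label{eq:main}
\end{equation}
\end{theorem}

For example, let $n\ge d$ and $\|\theta_0\|\ge(d/n)^{1/4}$. Then, with probability at least $1-\frac1{2d}$ and with an absolute constant $C$,
\[
\ell(\theta_t,\theta_*)\le C\min\Big\{\Big(\frac dn\Big)^{1/4},\ \frac1{\sbar}\sqrt{\frac dn}\Big\}
\qquad\text{for all}\quad t\ge C\sqrt{\frac nd}\,\log(2d).
\]
This error is optimal. By \cite[Appendix B]{WZ}, for $2\le d\le n$ the minimax rate is $(d/n)^{1/4}$ over the unit ball, and $\sqrt{d/n}/\sbar$ over the sphere of any radius $s\ge(d/n)^{1/4}$. The origin is a fixed point of \eqref{eq:EM}, so it has to be excluded as a starting point.

Above the threshold $(d/n)^{1/4}$ we obtain a pointwise bound on the number of iterations and identify the limit.

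\begin{theorem}
\label{thm:pointwise}
There are absolute constants $C_0,C,c>0$ such that, if $\sbar^2\ge C_0\delta$ and $\theta_0\neq0$, the following hold with probability at least $1-\gamma$.
\begin{enumerate}
\item The likelihood $\calL_n$ has exactly two local maximizers $\pm\hth$. They are its global maximizers, and $\ell(\hth,\theta_*)\le C\delta/\sbar$. At every other critical point the Hessian has a positive eigenvalue.
\item For all $t\ge T$ we have $\ell(\theta_t,\hth)\le\frac{C\delta}{\sbar}\,e^{-c\sbar^2(t-T)}$, where
\begin{equation}
T\triangleq C+\frac{C}{\log(1+s^2)}\Big(\log\frac{n\sbar^4}{\gamma}+\log_+\frac{\sbar}{\|\theta_0\|}\Big).
\label{eq:T}
\end{equation}
\end{enumerate}
\end{theorem}

The next result shows that the factors $\log d$ in \eqref{eq:main} and $\log(n\sbar^4)$ in \eqref{eq:T} are needed.

\begin{theorem}
\label{thm:lower}
There are absolute constants $C_0,C$ with the following property. Assume that $C_0\delta\le s^2\le\frac14$, and that the cosine $\phi$ of the angle between $\theta_0\neq0$ and $\theta_*$ satisfies $|\phi|\le\frac12$. Then for every $t\ge0$,
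\[
\Pb\big[\ell(\theta_t,\theta_*)\le s/2\big]\le e^{Cns^4\phi^2}\Big(\gamma+\frac{Ce^{4s^2t}}{ns^4}\Big)^{1/2}.
\]
\end{theorem}

For $\phi=0$, Theorem~\ref{thm:lower} says that $\Omega(s^{-2}\log(ns^4))$ iterations are necessary, which matches \eqref{eq:T}. For the worst case, let $s=a(d/n)^{1/4}\le\frac12$ with $a$ a large constant, and take $\gamma=1/d$. For $t\le\frac1{8a^2}\sqrt{n/d}\,\log d$, the bound is at most $Ce^{Ca^4d\phi^2}d^{-1/4}$. A uniformly random direction has $d\phi^2=O_P(1)$. Hence, as $d\to\infty$, the number of iterations in Theorem~\ref{thm:main} is sharp even for a random initialization, whatever its norm.

\begin{remark}[The sample iteration succeeds where the population iteration fails]
If $\theta_0\perp\theta_*$, the population iterates stay orthogonal to $\theta_*$ forever. The sample iterates do not, because the noise in the data pushes them off this hyperplane. Theorems~\ref{thm:main} and~\ref{thm:pointwise} therefore cannot be proved by showing that the two trajectories stay close. Independence of $\theta_0$ and the data also matters. On the event of Theorem~\ref{thm:pointwise}, the basins of attraction of $\hth$ and $-\hth$ are disjoint nonempty open sets. For $d\ge2$ they cannot cover the connected set $\R^d\setminus\{0\}$, so some data-dependent starting points fail.
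\end{remark}

\subsection{Related work}

Balakrishnan, Wainwright and Yu \cite{BWY} proved finite-sample guarantees for EM when $s$ is large and $\|\theta_0-\theta_*\|\le s/4$. Klusowski and Brinda \cite{KB} enlarged this region by means of Stein's lemma. Global convergence of the population iteration is due to Xu, Hsu and Maleki \cite{XHM} and to Daskalakis, Tzamos and Zampetakis \cite{DTZ}, whose contraction inequality we use. For $\theta_*=0$, Dwivedi et al.\ \cite{DHK} identified the rate $(d/n)^{1/4}$ and the time scale $\sqrt{n/d}$. For constant separation and $n\gtrsim d\log d$, Mei, Bai and Montanari \cite{MBM} showed that the likelihood has only two local maxima in a ball of constant radius.

The closest work is that of Wu and Zhou \cite{WZ}, which to our knowledge gives the best previous guarantee for \eqref{eq:EM} with a general $\theta_*$ and no warm start. They assume that $s$ is bounded and that $\theta_0$ has a uniformly random direction and norm of order $(\frac dn\log n)^{1/4}$. In the 2019 preprint, the error is $O((\frac dn\log^3n)^{1/4})$ after $O(\sqrt n)$ iterations, for $n\gtrsim d\log^3d$. If $s\gtrsim(\frac dn\log^3n)^{1/4}$, the error is $O(\frac1s\sqrt{\frac dn\log n})$ and the iterates converge to the MLE. The journal version states the worst-case error $O((d/n)^{1/4}\log n)$ for $n\gtrsim d\log^4d$. They conjectured that their result also holds for $\|\theta_0\|=\Theta(1)$. This follows from Theorem~\ref{thm:pointwise} and Theorem~\ref{thm:norm} below, with $\gamma=1/n$. Weinberger and Bresler \cite{WB} extended their analysis to known unequal weights, again up to logarithmic factors.

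The main difficulty is to show that the iterates leave a neighborhood of the hyperplane $\theta_*^\perp$. In \cite{WZ} this is done by tracking the initial overlap, of order $1/\sqrt d$, with a leave-one-coordinate-out argument in the style of \cite{CCFM}. We instead apply a shear to the data. The shear changes a single Gaussian coordinate of the sample, and it acts on the EM iteration as an explicit preconditioner. We show that the values of this coordinate for which the iterates stay near $\theta_*^\perp$ form a set of exponentially small measure.

The idea of comparing two trajectories to show that the region trapped near a saddle is thin comes from the analysis of perturbed gradient descent by Jin et al.\ \cite{JGNKJ}. There the algorithm perturbs the iterate and the map is fixed. Here the initial point is fixed, and the perturbation changes the map at every step. From \cite{WZ} we take the decomposition into signal and orthogonal components, the use of relative deviation bounds, and a change of measure for the Jacobian near $\theta_*$. Our concentration bound uses standard localization for VC classes; see \cite{GK}. Related uniform bounds on empirical Hessians, in logistic regression, appear in \cite{CLM}.

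\subsection{Notations}

The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. We write $\log_+=\max\{\log,0\}$, and $W$ denotes a standard normal variable. Let $\eta_*=\theta_*/s$, $\rho=\|\theta_0\|$ and $\eta_0=\theta_0/\rho$. To a vector $\theta$ we attach
\[
r=\|\theta\|,\qquad m=\ip{\theta}{\theta_*},\qquad\alpha=\ip{\theta}{\eta_*},\qquad\beta=\|\theta-\alpha\eta_*\|.
\]
The same quantities are written $r_t,m_t,\alpha_t,\beta_t$ for $\theta_t$, and $r^+,m^+,\alpha^+,\beta^+$ for $f_n(\theta)$.

Changing the sign of a sample changes neither $f_n$ nor $\calL_n$. Unless stated otherwise, we therefore assume that
\[
Y_i=\theta_*+Z_i,\qquad Z_1,\dots,Z_n\ \text{independent } N(0,I_d).
\]
We always assume $\delta^2\le\kappa$. Note that $\delta\ge n^{-1/2}$. Positive constants $c,C$, and those implicit in $O(\cdot)$, may change from line to line and may depend on $\kappa$. When we assume $s\le S$, they may also depend on $S$. The value of $S$ is eventually fixed in terms of $\kappa$.

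\subsection{Organization}

Section~\ref{sec:conc} gives the concentration bounds. Sections~\ref{sec:bounded} and~\ref{sec:initial} treat bounded $s$, first after the iterates have left a neighborhood of $\theta_*^\perp$ and then before. Section~\ref{sec:large} states the result for large $s$ and deduces Theorems~\ref{thm:main} and~\ref{thm:pointwise}. Section~\ref{sec:discuss} discusses open problems. Deferred proofs are in Sections~\ref{sec:pf-conc}--\ref{sec:pf-large}, and the lower bounds are proved in Appendix~\ref{app:lower}.

\section{Concentration of the EM map and its Jacobian}
\label{sec:conc}

The functions $\tanh\ip\theta y$ and $\sech^2\ip\theta y$ are integrals of indicators of halfspaces. A bound that is uniform over halfspaces thus controls all $\theta\in\R^d$ at once. Let $V=(1,Z)\in\R^{d+1}$. Let $\calH$ consist of the open halfspaces of $\R^d$, together with $\emptyset$ and $\R^d$.

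\begin{theorem}
\label{thm:conc}
The following hold on an event $\calE$ of probability at least $1-\gamma/2$.
\begin{enumerate}
\item[(E1)] $\|\E_n[VV^\top]-I\|\le C\delta$.
\item[(E2)] If $\delta\le1$, then $\sup_{H\in\calH}\|(\E_n-\E)[VV^\top\mathbf 1_H(Z)]\|\le C\delta$.
\item[(E3)] At least half of the samples satisfy $|\ip{\eta_0}{Y_i}|\ge c$.
\item[(E4)] $s\,|(\E_n-\E)[\tanh\ip{\theta_*}Y]|\le C\delta$.
\end{enumerate}
\end{theorem}

We record the consequences used later. By (E1) and the Cauchy--Schwarz inequality, there is $K=K(\kappa)\ge1$ such that, for every function $h$ and every $\theta$,
\begin{equation}
\|\E_n[ZZ^\top]\|\le K^2,\qquad\|\E_n[Zh(Z)]\|\le K\sqrt{\E_n[h(Z)^2]},\qquad\|f_n(\theta)\|\le s+K.
\label{eq:K}
\end{equation}
Now let $\delta\le1$. For $h=\tanh$ or $h=\sech^2$ we have $h(y)=h(-\infty)+\int h'(a)\mathbf 1\{y>a\}\,da$ and $\int|h'|=2$. So (E2) gives $\sup_\theta\|(\E_n-\E)[VV^\top h(\ip\theta Y)]\|\le C\delta$. The vector $Y$ is the image of $V$ under a linear map of norm $\sqrt{1+s^2}$, and $f_n(0)=f(0)=0$. Hence, for all $\theta\in\R^d$,
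\begin{equation}
\|J_n(\theta)-J(\theta)\|\le C(1+s^2)\delta,\qquad\|f_n(\theta)-f(\theta)\|\le C(1+s^2)\delta\min\{r,1\}.
\label{eq:dev}
\end{equation}
Treating the two terms of $Y=\theta_*+Z$ separately and using (E4), we also get
\begin{equation}
\|f_n(\theta_*)-\theta_*\|\le C\delta.
\label{eq:devstar}
\end{equation}

\section{Analysis for bounded separation}
\label{sec:bounded}

In this section and the next, $S\ge1$ is an arbitrary constant, $s\le S$ and $\delta\le1$. Put $R=S+K$. On $\calE$ we have $r_t\le R$ for all $t\ge1$, whatever the size of $\theta_0$.

\subsection{Properties of the population EM map}

Define
\[
A(m,r)\triangleq\E[\tanh(m+rW)],\qquad B(m,r)\triangleq\E[\sech^2(m+rW)],\qquad b(r)\triangleq B(0,r).
\]
By Stein's lemma,
\begin{equation}
f(\theta)=A(m,r)\,\theta_*+B(m,r)\,\theta.
\label{eq:stein}
\end{equation}

\begin{lemma}
\label{lmm:pop}
For every $\theta\ne0$ the following hold.
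\begin{enumerate}
\item $B(m,r)\le A(m,r)/m\le b(r)$, where the ratio means $b(r)$ if $m=0$.
\item $B(m,r)\ge\max\{c/(1+r),\,1-(1+S^2)r^2\}$.
\item $b(r)$ is decreasing, $rb(r)$ is increasing and at most $1$, and $b(r)\le1-c\min\{r^2,1\}$.
\item \textup{(\cite[Theorem 2]{DTZ})} If $m>0$, then $\|f(\theta)-\theta_*\|\le\exp(-\frac12\min\{r,m/r\}^2)\,\|\theta-\theta_*\|$.
\item There is a constant $c_0\in(0,\frac12]$ such that $\|J(\theta)\|\le e^{-s^2/4}$ whenever $\|\theta-\theta_*\|\le c_0s$.
\end{enumerate}
\end{lemma}

\subsection{Finite-sample analysis}

Write $B=B(m,r)$ and $q=A(m,r)/(mB)$. Combining \eqref{eq:dev}, \eqref{eq:stein} and the first three parts of Lemma~\ref{lmm:pop}, we find that on $\calE$, for every $\theta\ne0$,
\begin{equation}
f_n(\theta)=B\,(\theta+qm\theta_*+\zeta),\qquad1\le q\le\frac{b(r)}B\le C,\qquad\|\zeta\|\le C\delta r.
\label{eq:step}
\end{equation}
Up to a scalar factor, one step of EM thus resembles one step of the power method for $I+\theta_*\theta_*^\top$, at every scale $r$. The next two theorems use only (E1) and (E2), so they hold for all $\theta_0\neq0$ simultaneously.

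\begin{theorem}[Unconditional bound on the norm]
\label{thm:norm}
On $\calE$, we have $r_t\le C(s+\sqrt\delta+t^{-1/2})$ for all $t\ge1$.
\end{theorem}

\begin{theorem}[Conditional convergence]
\label{thm:cond}
Fix $\epsilon\in(0,1]$, and let the constants depend on $\epsilon$. If $s^2\ge C_0\delta$ for a large enough constant $C_0$, then the following hold on $\calE$.
\begin{enumerate}
\item The map $f_n$ has a fixed point $\hth\ne0$ with $\|\hth-\theta_*\|\le C\delta/s$ and $\|J_n(\hth)\|<1$.
\item If $|\alpha_k|\ge\epsilon\beta_k$ for some $k\ge0$, then $\ell(\theta_t,\hth)\le\frac{C\delta}se^{-cs^2(t-T_k)}$ for all $t\ge T_k$, where
\[
T_k\triangleq Ck+\frac C{s^2}\Big(\log\frac{s^2}\delta+\log_+\frac s\rho\Big).
\]
\item At every fixed point other than $\pm\hth$, the matrix $J_n$ has an eigenvalue larger than $1$.
\end{enumerate}
\end{theorem}

\section{Analysis for arbitrary initialization: the initial phase}
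\label{sec:initial}

We now show that the hypothesis in the second part of Theorem~\ref{thm:cond} is met after a short time.

\begin{theorem}
\label{thm:escape}
There is a constant $\epsilon>0$ such that, if $\delta\le\epsilon s^2$, then for every $\theta_0\ne0$ and every integer $T\ge0$,
\[
\Pb\big[\calE\text{ holds and }|\alpha_t|<\epsilon\beta_t\text{ for all }0\le t\le T\big]\le C\sqrt n\,s^2e^{-cs^2T}.
\]
\end{theorem}

\subsection{Shearing the data}
\label{sec:shear}

This subsection does not require $s\le S$ or $\delta\le1$. Suppose that $\phi=\ip{\eta_0}{\eta_*}$ satisfies $|\phi|\le\frac12$, and define the unit vector
\begin{equation}
\nu\triangleq\frac{\eta_*-\phi\eta_0}{\sqrt{1-\phi^2}},\qquad\text{so that}\qquad\nu\perp\eta_0,\quad\|\nu-\eta_*\|\le2|\phi|.
\label{eq:nu}
\end{equation}
Consider the shear $\Gamma_\sigma=I+\sigma\nu\eta_0^\top$. The EM map of the sheared data $(\Gamma_\sigma Y_i)$ is $\theta\mapsto\Gamma_\sigma f_n(\Gamma_\sigma^\top\theta)$. Let $\theta_t'$ be its iterates started from $\theta_0$, and introduce the auxiliary sequence
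\begin{equation}
\tth_t\triangleq\Gamma_\sigma^\top\theta_t'=\theta_t'+\sigma\ip{\nu}{\theta_t'}\eta_0.
\label{eq:aux}
\end{equation}
Since $\nu\perp\theta_0$, this sequence satisfies
\begin{equation}
\tth_0=\theta_0,\qquad\tth_{t+1}=Mf_n(\tth_t),\qquad
M\triangleq\Gamma_\sigma^\top\Gamma_\sigma=I+\sigma(\nu\eta_0^\top+\eta_0\nu^\top)+\sigma^2\eta_0\eta_0^\top.
\label{eq:precond}
\end{equation}
So $\theta_t$ and $\tth_t$ start from the same point and use the same map $f_n$. They differ only through the deterministic matrix $M$. The following lemma turns a comparison of the two sequences into a probability bound.

\begin{lemma}
\label{lmm:shear}
Let $G,h,\sigma_0>0$, and let $\calB$ be a Borel set of data sets on which $\sum_i\ip{\eta_0}{Y_i}^2\le G^2$. Suppose that $\sigma\le h$ whenever $0<\sigma\le\sigma_0$ and both $(Y_i)$ and $(\Gamma_\sigma Y_i)$ belong to $\calB$. Then $\Pb[\calB]\le h(G+1/\sigma_0)$.
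\end{lemma}

\begin{proof}
Let $g,v\in\R^n$ have entries $g_i=\ip{\eta_0}{Y_i}$ and $v_i=\ip\nu{Y_i}$, and put $\tau=\ip vg/\|g\|^2$. Condition on the projections of the samples onto $\nu^\perp$. They determine $g$, and they are independent of the Gaussian vector $v$, whose covariance is $I_n$. Condition also on the component of $v$ orthogonal to $g$. Then the data are a function of $\tau$, which is normal with variance $\|g\|^{-2}$. Adding $\sigma$ to $\tau$ applies $\Gamma_\sigma$ to every sample.

Partition the line into intervals of length $\sigma_0$, with the mean of $\tau$ as an endpoint. In each interval, the values of $\tau$ for which the data lie in $\calB$ form a set of diameter at most $h$. The density of $\tau$ is unimodal, so its suprema over the intervals add up to at most $2\|g\|/\sqrt{2\pi}+1/\sigma_0$. The claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:escape}}

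When $r\gg s$, the main effect of $f_n$ is to shrink its argument. We separate this effect from the change of direction by using the coordinates
\[
(\omega,u)=(\theta/r,\ \log r).
\]
In these coordinates the shrinkage does not expand distances. Throughout this subsection, $\epsilon$ is sufficiently small and the constants do not depend on it until it is fixed.

\begin{lemma}
\label{lmm:polar}
Assume that $\delta\le\epsilon s^2$ and $\|\nu-\eta_*\|\le2\epsilon$. Let $\calD=\{(\omega,u):|\ip\omega\nu|\le4\epsilon,\ e^u\le2R\}$. On $\calE$, the restriction of $f_n$ to $\calD$ is given in these coordinates by
\[
(\omega,u)\mapsto\big(\omega+s^2\ip\omega\nu\nu,\ \ u+\log b(e^u)\big)+\Psi(\omega,u),
\]
where $\Psi$ is $C\epsilon s^2$-Lipschitz for the distance $\|\omega-\omega'\|+|u-u'|$. Moreover, $u\mapsto u+\log b(e^u)$ is $1$-Lipschitz.
\end{lemma}

Let $\calB$ be the event in Theorem~\ref{thm:escape}. We may assume that $|\phi|<\epsilon$, since otherwise $\calB$ is empty. Put $t_1=\lceil10/s^2\rceil$. Because $\sqrt n\,s^2\ge1$, the bound is trivial for $T<t_1$, so assume $T\ge t_1$. Suppose that $(Y_i)$ and $(\Gamma_\sigma Y_i)$ both lie in $\calB$, where $0<\sigma\le\sigma_0\triangleq\epsilon s^2\le\frac14$. We will show that
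\begin{equation}
\sigma\le Cs^2e^{-cs^2T}.
\label{eq:thin}
\end{equation}

Let $(\omega_t,u_t)$ and $(\widetilde\omega_t,\widetilde u_t)$ be the coordinates of $\theta_t$ and $\tth_t$. For $t\le T$, the directions of $\theta_t$ and $\theta_t'$ have inner product at most $3\epsilon$ with $\nu$ in absolute value. By \eqref{eq:aux}, $|\ip{\widetilde\omega_t}\nu|\le4\epsilon$. Hence both $(\omega_t,u_t)$ and $(\widetilde\omega_t,\widetilde u_t)$ lie in $\calD$ for $1\le t\le T$.

\medskip
\emph{Step 1: The effect of $M$.} For $0\le t<T$, let $\psi_t$ be the direction of $f_n(\tth_t)$. By \eqref{eq:step}, which also applies at $t=0$,
\[
\|\psi_t-\widetilde\omega_t\|\le C\epsilon s^2,\qquad\text{and so}\qquad|\ip{\psi_t}\nu|\le C\epsilon.
\]
It follows from \eqref{eq:precond} that $M\psi_t=\psi_t+\sigma\ip{\psi_t}{\eta_0}\nu+O(\epsilon\sigma)$ and $\|M\psi_t\|=1+O(\epsilon\sigma)$. Therefore multiplication by $M$ adds
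\begin{equation}
\big(\sigma\ip{\psi_t}{\eta_0}\nu,\ 0\big)+O(\epsilon\sigma)
\label{eq:push}
\end{equation}
to the coordinates of $f_n(\tth_t)$. In particular, the direction moves by $O(\epsilon s^2)$ at each step, and $\|\psi_t-\eta_0\|\le C\epsilon s^2(t+1)$. For small $\epsilon$ this gives
\begin{equation}
\ip{\psi_t}{\eta_0}\ge\tfrac34\qquad\text{for }0\le t<t_1.
\label{eq:aligned}
\end{equation}

\medskip
\emph{Step 2: A recursion for the difference.} Put
\[
a_t=\ip{\widetilde\omega_t-\omega_t}\nu,\qquad D_t=\max\big\{\|\widetilde\omega_t-\omega_t-a_t\nu\|,\ |\widetilde u_t-u_t|\big\}.
\]
Lemma~\ref{lmm:polar} and \eqref{eq:push} give a constant $C_1$ such that, for $0\le t<T$,
\begin{align*}
a_{t+1}&\ge(1+s^2)a_t+\sigma\ip{\psi_t}{\eta_0}-C_1\epsilon\big(s^2(|a_t|+D_t)+\sigma\big),\\
D_{t+1}&\le D_t+C_1\epsilon\big(s^2(|a_t|+D_t)+\sigma\big).
\end{align*}
At $t=0$ the lemma is not needed, because $\tth_0=\theta_0$ and $a_0=D_0=0$. This is why the norm of $\theta_0$ plays no role.

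Now fix $\epsilon$, small enough that also $8C_1\epsilon\le1$, and let $y_t=a_t-D_t$. If $y_t\ge0$, then $|a_t|+D_t\le2a_t$ and $a_t\ge y_t$. Subtracting the two inequalities then yields
\begin{equation}
y_{t+1}\ge\Big(1+\frac{s^2}2\Big)y_t+\sigma\Big(\ip{\psi_t}{\eta_0}-\frac14\Big).
\label{eq:y}
\end{equation}

\medskip
\emph{Step 3: Growth.} By \eqref{eq:aligned}, \eqref{eq:y} and induction, $y_t\ge\sigma t/2$ for $t\le t_1$. Thus $y_{t_1}\ge5\sigma/s^2$. Whenever $y_t\ge5\sigma/s^2$, the last term of \eqref{eq:y} is at least $-\frac54\sigma\ge-\frac{s^2}4y_t$, so $y_{t+1}\ge(1+s^2/4)y_t$. Consequently
\[
2\ge y_T\ge\frac{5\sigma}{s^2}\Big(1+\frac{s^2}4\Big)^{T-t_1},
\]
which proves \eqref{eq:thin}. The theorem now follows from Lemma~\ref{lmm:shear}, since $G=R\sqrt n$ is admissible by \eqref{eq:K} and $1/\sigma_0\le1/\delta\le\sqrt n$. \qed

\section{Large separation and convergence to the MLE}
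\label{sec:large}

For large $s$, the Jacobian near $\theta_*^\perp$ is dominated by a term of rank one. The shear argument can then be run in Euclidean coordinates, and $\delta$ need not be small. The proof of the next theorem uses only Sections~\ref{sec:conc} and~\ref{sec:shear}.

\begin{theorem}
\label{thm:large}
There are constants $S\ge2$, $\delta_0>0$ and $C$, depending only on $\kappa$, with the following property. Let $s\ge S$, $\theta_0\ne0$, and
\[
T'=C+\frac{C}{\log s}\Big(\log\frac n\gamma+\log_+\frac1\rho\Big).
\]
With probability at least $1-\gamma$, both of the following hold.
\begin{enumerate}
\item $\ell(\theta_t,\theta_*)\le C\delta$ for all $t\ge T'$.
\item If $\delta\le\delta_0$, then $f_n$ has a fixed point $\hth\neq0$ with $\|\hth-\theta_*\|\le C\delta$ and $\|J_n(\hth)\|<1$, and $\ell(\theta_t,\hth)\le C\delta\,2^{T'-t}$ for all $t\ge T'$. At every fixed point other than $\pm\hth$, the matrix $J_n$ has an eigenvalue larger than $1$.
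\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Take $\kappa=1$, then $S$ from Theorem~\ref{thm:large}, then $\epsilon$ from Theorem~\ref{thm:escape}, and finally $C_0$ large. Note that $\delta\le1/C_0$.

If $s\ge S$, the second claim is contained in Theorem~\ref{thm:large}. Let $s\le S$. By Theorems~\ref{thm:conc} and~\ref{thm:escape}, with probability at least $1-\gamma$ the event $\calE$ holds and $|\alpha_k|\ge\epsilon\beta_k$ for some $k\le Cs^{-2}\log(ns^4/\gamma)$. Since $s^2/\delta\le\sqrt{ns^4}$, the second claim follows from Theorem~\ref{thm:cond}.

For the first claim, the critical points of $\calL_n$ are the fixed points of $f_n$, and $\nabla^2\calL_n=J_n-I$. By Theorem~\ref{thm:cond} or Theorem~\ref{thm:large}, the Hessian is negative definite at $\pm\hth$ and has a positive eigenvalue at every other critical point. The function $\calL_n$ is even and tends to $-\infty$ at infinity, so $\pm\hth$ are its global maximizers.
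\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S=S(\kappa)$ be as in Theorem~\ref{thm:large}, and put $y=\sbar^2/\delta$. Suppose first that $y\ge C_0$ or $s\ge S$. In both cases $y\ge c$. By Theorem~\ref{thm:pointwise} or Theorem~\ref{thm:large}, the error is at most $C\delta/\sbar\le C\sqrt\delta$ from a time $T$ of the form \eqref{eq:T} onward. We have $n\sbar^4=y^2(d+\log\frac1\gamma)$ and $\log(1+s^2)\ge y\delta\log2$. Therefore
\[
T\le C+\frac C{y\delta}\Big(\log\frac d\gamma+\log_+y+\log_+\frac{\sqrt\delta}\rho\Big)\le\frac C\delta\Big(\log\frac d\gamma+\log_+\frac{\sqrt\delta}\rho\Big).
\]
In the remaining case $s\le S\sbar\le C\sqrt\delta$, and the minimum in \eqref{eq:main} is of order $\sqrt\delta$. It suffices to show that $r_t\le C\sqrt\delta$ for $t\ge1/\delta$. This follows from Theorem~\ref{thm:norm} if $\delta\le1$, and from \eqref{eq:K} if $\delta>1$.
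\end{proof}

\section{Discussions and open problems}
\label{sec:discuss}

\paragraph{Higher dimensions.}
Theorem~\ref{thm:main} covers $d=O(n)$. Some such restriction is necessary. For Lloyd's algorithm it is known that almost every partition of the data can be a fixed point in high dimensions \cite{SL,LSC}. The same mechanism affects EM.

\begin{proposition}
\label{prop:fail}
There is an absolute constant $C$ with the following property. Let $n\ge C$, $d\ge Cn\log n$ and $s=n^{1/8}\sqrt{d/n}$. If $\theta_0\perp\theta_*$ and $\|\theta_0\|\ge n^3$, then with probability at least $1-C/n$ we have $\ell(\theta_t,\theta_*)\ge s/2$ for all $t$.
\end{proposition}

The minimax rate here is $\sqrt{d/n}$ \cite[Appendix B]{WZ}, so EM loses a factor of order $n^{1/8}$. We do not settle the range $n\ll d\ll n\log n$.

\paragraph{The MLE under weak separation.}
When $s^2<C_0\delta$, the iterates attain the minimax rate, but we do not show that they converge to the global maximizer of the likelihood. The best value of $C_0$ in Theorem~\ref{thm:pointwise} is also left open.

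\paragraph{Extensions.}
The identity \eqref{eq:precond} holds for every iteration of the form $\theta\mapsto\E_n[Yh(\ip\theta Y)]$. It would be interesting to apply the shear to mixtures of regressions, and to starting points that depend on the data, such as $\theta_0=Y_1$.

\section{Proofs in Section~\ref{sec:conc}}
\label{sec:pf-conc}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Each of the four estimates below excludes an event of probability at most $\gamma/8$.

\medskip
\emph{Proof of (E1).} The covariance bound \cite[Theorem 4.6.1]{Ver} gives $\|\E_n[ZZ^\top]-I\|\le C(\delta+\delta^2)$. The $\chi^2$ tail bound gives $\|\E_n[Z]\|\le C\delta$. These are the only nonzero blocks of $\E_n[VV^\top]-I$.

\medskip
\emph{Proof of (E2).} For a unit vector $u\in\R^{d+1}$ let $\xi_u=\ip uV^2$. By Cauchy--Schwarz, $\xi_u\le1+W^2$ for a standard normal $W$, so $\Pb[\xi_u>x]\le2e^{-x/2}$. Put $x_0=2\log(e/\delta)$, so that $\E[(\xi_u-x_0)_+]\le2\delta$. We first bound the truncated process
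\[
\Xi\triangleq\sup_{u,H}\big|(\E_n-\E)[\min\{\xi_u,x_0\}\mathbf 1_H]\big|\le\int_0^{x_0}\Xi_x\,dx,\qquad
\Xi_x\triangleq\sup_{u,H}\big|(\E_n-\E)[\mathbf 1\{\xi_u>x\}\mathbf 1_H]\big|.
\]
Each set $\{\xi_u>x\}\cap H$ is the intersection of a member of $\calH$ with a union of two others. These sets form a class of VC dimension $O(d)$. Its entropy at radius $a$ in the empirical $L^2$ distance is therefore at most $Cd\log(2/a)$ \cite[Theorem 8.3.18]{Ver}. Let $\pi_x$ be the largest empirical measure of a set in the class. Symmetrization and Dudley's inequality give
\[
\E[\Xi_x]\le C\delta\,\E\int_0^{\sqrt{\pi_x}}\sqrt{\log(2/a)}\,da\le C\delta\,\E[\pi_x^{1/4}].
\]
Using $\pi_x\le1$ we get $\E[\Xi_x]\le C\delta$. Using next $\pi_x\le2e^{-x/2}+\Xi_x$ and Jensen's inequality, we get $\E[\Xi_x]\le C\delta(e^{-x/8}+\delta^{1/4})$. Hence
\[
\E[\Xi]\le C\delta(1+x_0\delta^{1/4})\le C\delta.
\]
The functions defining $\Xi$ take values in $[0,x_0]$ and have variance $O(1)$. By Talagrand's inequality \cite{Bou}, with probability at least $1-\gamma/8$,
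\[
\Xi\le C\Big(\E[\Xi]+\sqrt{\frac{\log(8/\gamma)}n}+\frac{x_0\log(8/\gamma)}n\Big)\le C\delta.
\]
To remove the truncation, write $(\xi_u-x_0)_+=\xi_u-\min\{\xi_u,x_0\}$. By (E1) and the case $H=\R^d$ of the last bound,
\[
\E_n[(\xi_u-x_0)_+]\le\E[(\xi_u-x_0)_+]+C\delta+\Xi\le C\delta.
\]
Thus $|(\E_n-\E)[\xi_u\mathbf 1_H]|\le\Xi+(\E_n+\E)[(\xi_u-x_0)_+]\le C\delta$ for all $u$ and $H$, which is (E2).

\medskip
\emph{Proof of (E3).} Each $\ip{\eta_0}{Y_i}$ is normal with variance one, so it lies in $(-c,c)$ with probability at most $c$. Hence (E3) fails with probability at most $2^nc^{n/2}$. For small $c=c(\kappa)$ this is at most $e^{-\kappa n}/8\le\gamma/8$.

\medskip
\emph{Proof of (E4).} Write $\ip{\theta_*}Y=s^2+sW$. Considering the cases $W\ge-s/2$ and $W<-s/2$, we get
\[
0\le s\big(1-\tanh(s^2+sW)\big)\le2se^{-s^2}+4|W|\le1+4|W|.
\]
This variable is subgaussian with an absolute constant, and Hoeffding's inequality for subgaussian variables applies.
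\end{proof}

\section{Proofs in Section~\ref{sec:bounded}}

\begin{proof}[Proof of Lemma~\ref{lmm:pop}]
1. The function $B$ is even in $m$. The derivative of $\sech^2$ is odd and is nonpositive on $\R_+$. For $m,y\ge0$, the density of $m+rW$ is at least as large at $y$ as at $-y$. Hence $B$ is nonincreasing in $|m|$. Now use $A(m,r)=\int_0^mB(x,r)\,dx$.

2. We have $|m|\le Sr$ and $\sech^2x\ge1-x^2$, which give the second bound. For the first, $B\ge\sech^2(S+1)\,\Pb[|m+rW|\le S+1]$. This event contains $\{|W|\le1\}$ if $r\le1$, and it contains $\{|W+m/r|\le1/r\}$ if $r\ge1$.

3. This follows from $1-b(r)=\E[\tanh^2(rW)]$ and $rb(r)=\E[W\tanh(rW)]$.

4. This is the cited theorem with identity covariance.

5. Let $x=\ip\theta Z$ and $z=\ip{\theta_*-\theta}Z$. A change of measure and the symmetry of $Z$ give
\[
J(\theta)=e^{-s^2/2}\,\E[ZZ^\top\cosh(x+z)\sech^2x].
\]
By the addition formula, $\cosh(x+z)\sech^2x\le(1+|xz|)\cosh z$. If $\|\theta-\theta_*\|\le c_0s$, then H\"older's inequality yields
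\[
\|J(\theta)\|\le e^{-s^2/2}\big(1+C\|\theta-\theta_*\|^2+Cr\|\theta-\theta_*\|\big)\le e^{-s^2/2}(1+Cc_0s^2).
\]
This is at most $e^{-s^2/4}$ for small $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Put $v=s+\sqrt\delta$. For $r\le R$, \eqref{eq:step} and Lemma~\ref{lmm:pop} give
\[
r^+\le r\big((1+s^2)b(r)+C\delta\big)\le r(1+Cv^2-cr^2).
\]
So there are constants $C_1\le C_2$ with two properties. If $r\le C_1v$, then $r^+\le C_2v$. If $r\ge C_1v$, then $r^+\le r(1-cr^2/2)$, and hence $(r^+)^{-2}\ge r^{-2}+c$. By induction from $r_1\le R$,
\[
r_t\le\max\big\{C_2v,\ (R^{-2}+c(t-1))^{-1/2}\big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
The constant $C_0$ is chosen last, so $\delta/s^2$ is as small as we wish.

\medskip
\emph{Step 1: The fixed point.} On the closed ball of radius $c_0s$ around $\theta_*$, Lemma~\ref{lmm:pop} and \eqref{eq:dev} give $\|J_n\|\le1-cs^2$. Also $\|f_n(\theta_*)-\theta_*\|\le C\delta s$ by \eqref{eq:dev}. So $f_n$ maps this ball into itself and is a $(1-cs^2)$-contraction there. Its fixed point $\hth$ satisfies $\|\hth-\theta_*\|\le C\delta/s$. This proves the first part.

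\medskip
\emph{Step 2: The norm at time $k$.} Let $c_1=1/(2+2S^2)$. By Lemma~\ref{lmm:pop},
\begin{equation}
B\ge1-\frac{s^2}{4(1+S^2)}\quad\text{if }r\le c_1s,\qquad\qquad Br\ge cs\quad\text{if }r\ge c_1s.
\label{eq:cases}
\end{equation}
Taking the inner product of \eqref{eq:step} with $\theta/r$ gives $r^+\ge Br(1-C\delta)$. With \eqref{eq:cases}, this yields $r^+\ge\min\{e^{-s^2}r,\,cs\}$. Hence $r_k\ge e^{-s^2k}\min\{\rho,cs\}$. Since $f_n$ is odd, we may assume that $\alpha_k>0$.

\medskip
\emph{Step 3: Growth of the signal.} Suppose that $\alpha>0$ and $\alpha\ge\epsilon\beta$. Then $r\le2\alpha/\epsilon$, so $\|\zeta\|\le s^2\alpha/4$ in \eqref{eq:step}. Therefore
\[
\alpha^+\ge B\alpha\big(1+\tfrac34s^2\big),\qquad\beta^+\le B\big(\beta+\tfrac14s^2\alpha\big).
\]
These imply $\alpha^+\ge\epsilon\beta^+$. By \eqref{eq:cases}, they also imply $\alpha^+\ge\min\{(1+s^2/2)\alpha,\ c_2s\}$ for a constant $c_2$. Combining this with Step 2 and Theorem~\ref{thm:norm}, we obtain
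\[
\alpha_t\ge\max\{c_2s,\ \epsilon r_t/2\}\quad\text{and}\quad r_t\le Cs\qquad\text{for all }t\ge Ck+\frac C{s^2}\Big(1+\log_+\frac s\rho\Big).
\]

\medskip
\emph{Step 4: Convergence.} For such $t$ we have $\min\{r_t,m_t/r_t\}\ge cs$. By Lemma~\ref{lmm:pop} and \eqref{eq:dev},
\[
\|\theta_{t+1}-\theta_*\|\le(1-cs^2)\|\theta_t-\theta_*\|+C\delta s.
\]
After $Cs^{-2}\log(s^2/\delta)$ further steps, the distance has dropped from $O(s)$ to $C\delta/s\le c_0s$. From then on Step 1 applies. This proves the second part.

\medskip
\emph{Step 5: The other fixed points.} A nonzero fixed point with $|\alpha|\ge\epsilon\beta$ equals $\pm\hth$, as we see by starting the iteration there. At a fixed point with $|\alpha|<\epsilon\beta$ we have $r\le2\beta$. Projecting \eqref{eq:step} onto $\theta_*^\perp$ then gives $1\le B(1+C\delta)$. Hence $b(r)\ge1-C\delta$, and so $r^2\le C\delta$. The last bound also holds at $\theta=0$. In both cases, by $\sech^2x\ge1-x^2$ and \eqref{eq:dev},
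\[
\eta_*^\top J_n(\theta)\eta_*\ge1+s^2-Cr^2-C\delta>1.\qedhere
\]
\end{proof}

\section{Proofs in Section~\ref{sec:initial}}

\begin{proof}[Proof of Lemma~\ref{lmm:polar}]
The last assertion holds because $b(r)$ decreases and $rb(r)$ increases.

\medskip
\emph{Step 1: Euclidean coordinates.} Let $\calK=\{\theta:r\le2R,\ |\ip\theta\nu|\le8\epsilon R\}$. This set is convex, and it contains the origin and every point with coordinates in $\calD$. On $\calK$ we have $|m|\le C\epsilon s$. We claim that
\[
N(\theta)\triangleq\frac{f_n(\theta)}{b(r)}-\theta-s^2\ip\theta\nu\nu
\]
is $C\epsilon s^2$-Lipschitz on $\calK$. By \eqref{eq:stein},
\[
Q(\theta)\triangleq f(\theta)-b(r)(\theta+m\theta_*)=A_1\theta_*+B_1\theta,\qquad B_1=B-b,\quad A_1=A-mb.
\]
Regard $A_1$ and $B_1$ as functions of $m$ and $v=r^2$. The function $B$ is even in $m$, satisfies $\partial_vB=\frac12\partial_m^2B$, and has bounded derivatives of each order in $m$. Hence
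\[
|B_1|+|\partial_vB_1|\le Cm^2,\qquad|\partial_mB_1|\le C|m|.
\]
Since $A_1$ is the integral of $B_1$ in the first variable from $0$ to $m$, we also have $|\partial_mA_1|\le Cm^2$ and $|\partial_vA_1|\le C|m|^3$. Now $\nabla m=\theta_*$ and $\nabla v=2\theta$, so on $\calK$
\[
\|\nabla Q\|\le C\big(s^2m^2+s|m|^3+s|m|+m^2\big)\le C\epsilon s^2.
\]
By \eqref{eq:dev}, the function $Q+f_n-f$ is also $C\epsilon s^2$-Lipschitz on $\calK$, and it vanishes at the origin. The function $1/b(r)$ is bounded and Lipschitz on $\calK$. The claim therefore follows from
\[
N(\theta)=\frac{(Q+f_n-f)(\theta)}{b(r)}+s^2(\eta_*\eta_*^\top-\nu\nu^\top)\theta.
\]

\medskip
\emph{Step 2: The coordinates $(\omega,u)$.} Call a function on $\calD$ \emph{small} if its supremum norm and its Lipschitz constant are both $O(\epsilon s^2)$. Since $N(0)=0$, for $r<r'\le2R$ we have
\[
\Big\|\frac{N(r'\omega)}{r'}-\frac{N(r\omega)}r\Big\|\le C\epsilon s^2\Big(1-\frac r{r'}\Big)\le C\epsilon s^2\log\frac{r'}r.
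\]
Together with Step 1, this shows that $N_1(\omega,u)\triangleq N(r\omega)/r$ is small. Write $f_n(r\omega)=rb(r)F$, where $F=\omega+s^2\ip\omega\nu\nu+N_1$. Then
\[
\|F\|^2-1=(2s^2+s^4)\ip\omega\nu^2+2\big\langle\omega+s^2\ip\omega\nu\nu,\,N_1\big\rangle+\|N_1\|^2.
\]
This function is small, because $|\ip\omega\nu|\le4\epsilon$ on $\calD$. For small $\epsilon$ its absolute value is at most $\frac12$, so $\|F\|^{-1}-1$ and $\log\|F\|$ are small too. Since $F$ is bounded and Lipschitz, the remainder
\[
\Psi=\big(N_1+(\|F\|^{-1}-1)F,\ \log\|F\|\big)
\]
is small.
\end{proof}

\section{Proofs in Section~\ref{sec:large}}
\label{sec:pf-large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
In this proof all constants depend only on $\kappa$, and $S$ is chosen last. Thus $s$ exceeds any constant that we need. We work on $\calE$, and put $\Lambda=8K$ and $\bar\rho=\min\{\rho,1\}$. By \eqref{eq:K},
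\begin{equation}
f_n(\theta)=\mu\theta_*+z,\qquad\mu=\E_n[\tanh(m+\ip\theta Z)],\qquad\|z\|\le K\min\{1,\,|m|+Kr\}.
\label{eq:mu}
\end{equation}
We use two closed convex sets:
\[
\calW=\{\theta:m\ge s^2/6,\ r\le2s\},\qquad\calK=\{\theta:|m|\le4\Lambda K,\ r\le4K\}.
\]
On $\calK$ we have $\E_n[\ip\theta Y^2]\le C$, so $\E_n[\sech^2\ip\theta Y]\ge c$ by Markov's inequality. Expanding $YY^\top$ and using \eqref{eq:K}, we get
\begin{equation}
J_n(\theta)=s^2b_\theta\,\eta_*\eta_*^\top+O(s),\qquad c\le b_\theta\le1,\qquad\theta\in\calK.
\label{eq:rankone}
\end{equation}

\medskip
\emph{Step 1: The region $m\ge\Lambda r$.} Let $\theta\ne0$ lie in this region. If $m\le1$, then $\mu\ge\tanh m-Kr\ge m/3$. If $m\ge1$, then at most a fraction $4K^2r^2/m^2\le\frac1{16}$ of the samples have $|\ip\theta{Z_i}|\ge m/2$, so $\mu\ge\frac{15}{16}\tanh\frac12-\frac1{16}\ge\frac13$. In both cases $\mu\ge\frac13\min\{m,1\}$, and so $\|z\|\le6K\mu$. Hence $m^+\ge\mu s^2/2$ and $r^+\le2\mu s$. It follows that
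\[
m^+\ge\Lambda r^+,\qquad m^+\ge\frac{s^2}6\min\{m,1\},\qquad r^+\le2s.
\]
The iteration started at $\theta$ thus enters $\calW$ within $2+C\log_+(1/m)/\log s$ steps. Since $\calW$ lies in the region, we also have $f_n(\calW)\subset\calW$.

\medskip
\emph{Step 2: The set $\calW$.} For $\theta\in\calW$, let $H=\{x:\ip{\theta/r}x<-s/24\}$. If $Z\notin H$, then $\ip\theta Y\ge s^2/12$. By \eqref{eq:K}, the empirical measure of $H$ is $O(s^{-2})$. Hence $1-\mu=O(s^{-2})$ in \eqref{eq:mu}, and
\begin{equation}
\|f_n(\theta)-\theta_*\|\le C,\qquad\theta\in\calW.
\label{eq:crude}
\end{equation}
Suppose now that $\delta\le1$. For a unit vector $u$ and $Z\in H$,
\[
\ip uY^2\le2s^2+2\ip uZ^2\le C\ip{\theta/r}Z^2+2\ip uZ^2.
\]
Together with (E2) and $\|\E[ZZ^\top\mathbf 1_H]\|\le Ce^{-cs^2}$, this gives
\[
\|J_n(\theta)\|\le Cs^2e^{-s^2/6}+C\|\E_n[ZZ^\top\mathbf 1_H]\|\le C(e^{-cs^2}+\delta)\le\max\{1/s,\,C\delta\}.
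\]
Choose $\delta_0\le1$ so that the right side is at most $\frac12$ when $\delta\le\delta_0$. In that case $f_n$ is a contraction of $\calW$, which contains $\theta_*$. By \eqref{eq:devstar}, its fixed point satisfies $\|\hth-\theta_*\|\le C\delta$. By \eqref{eq:crude} and $\delta\ge n^{-1/2}$, a trajectory in $\calW$ comes within $C\delta$ of $\hth$ in $2+\lceil\log n/\log s\rceil$ steps. After that the distance is at least halved at each step. If instead $\delta>\delta_0$, then \eqref{eq:crude} already bounds the error by $C\delta$.

By Step 1, a nonzero fixed point with $|m|\ge\Lambda r$ lies in $\pm\calW$. Any other fixed point has $\beta\le K$ and $r\le\beta+\Lambda r/s$. So it has $r\le2K$ and lies in $\calK$. There $\eta_*^\top J_n\eta_*>1$ by \eqref{eq:rankone}. This proves the assertions about fixed points.

\medskip
\emph{Step 3: Reduction to an escape estimate.} It remains to show that, outside an event of probability $\gamma/2$,
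\begin{equation}
|m_t|\ge\max\{\Lambda r_t,\bar\rho\}\qquad\text{for some }t\le C+\frac{C\log(n/\gamma)}{\log s}.
\label{eq:goal}
\end{equation}
If $|m_0|\ge\Lambda\rho$, take $t=0$. So assume that $|m_0|<\Lambda\rho$, that is, $|\phi|<\Lambda/s$. Put $\lambda=2K(\Lambda+K)$ and $R_t=K\min\{1,\lambda^t\rho\}$, so that $\bar\rho\le R_t\le K\lambda^t\bar\rho$. For an integer $T\ge1$, define
\[
\calB=\calE\cap\{|m_t|\le2\Lambda R_t\text{ for all }1\le t\le T\}.
\]
By \eqref{eq:mu}, $\beta_1\le R_1$. If $\beta_t\le R_t$ and $|m_t|\le2\Lambda R_t$, then $r_t\le2R_t$, and \eqref{eq:mu} gives $\beta_{t+1}\le R_{t+1}$. Therefore, at the first time $t\ge1$ with $|m_t|>2\Lambda R_t$, we have $r_t\le R_t+|m_t|/s\le|m_t|/\Lambda$. Thus \eqref{eq:goal} will follow from
\begin{equation}
\Pb[\calB]\le C\sqrt n\,s^{-(T-1)/2}.
\label{eq:escapelarge}
\end{equation}

\medskip
\emph{Step 4: The shear.} Suppose that $(Y_i)$ and $(\Gamma_\sigma Y_i)$ both lie in $\calB$, with $0<\sigma\le1$. For $1\le t\le T$, \eqref{eq:aux} gives $\|\tth_t\|\le4R_t$ and $|\ip{\tth_t}{\theta_*}|\le4\Lambda R_t$. So $\theta_t$ and $\tth_t$ lie in $\calK$. By \eqref{eq:nu}, $\|\nu-\eta_*\|=O(1/s)$, so \eqref{eq:rankone} remains true with $\nu$ in place of $\eta_*$.

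Let $\Delta_t=\tth_t-\theta_t$ and $a_t=\ip{\Delta_t}\nu$. Since $\Delta_1=(M-I)\theta_1$, (E3) gives
\[
a_1=\sigma\ip{\eta_0}{\theta_1}=\sigma\,\E_n\big[\ip{\eta_0}Y\tanh(\rho\ip{\eta_0}Y)\big]\ge c_1\sigma\bar\rho,
\qquad\|\Delta_1\|\le C\sigma\bar\rho\le C_1a_1,
\]
for some constants $c_1>0$ and $C_1\ge2$. For $1\le t<T$, \eqref{eq:precond} gives
\[
\Delta_{t+1}=f_n(\tth_t)-f_n(\theta_t)+(M-I)M^{-1}\tth_{t+1},
\]
where $\|M^{-1}\|\le4$. Integrating \eqref{eq:rankone} along the segment from $\theta_t$ to $\tth_t$, we obtain
\[
\Delta_{t+1}=s^2b_ta_t\nu+E_t,\qquad b_t\ge c,\qquad\|E_t\|\le C\big(s\|\Delta_t\|+\sigma\lambda^t\bar\rho\big).
\]
We claim that $a_t\ge c_1s^{t-1}\sigma\bar\rho$ and $\|\Delta_t\|\le C_1a_t$ for $1\le t\le T$. If this holds at time $t$, then $\|E_t\|\le Csa_t$, because $s\ge\lambda$. For large $s$ it follows that
\[
a_{t+1}\ge(cs^2-Cs)a_t\ge\max\{sa_t,\|E_t\|\},\qquad\|\Delta_{t+1}\|\le a_{t+1}+\|E_t\|\le2a_{t+1}.
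\]
This proves the claim. On the other hand, $a_T\le6R_T\le6K\lambda^T\bar\rho$. Hence $\sigma\le C(\lambda/s)^{T-1}\le Cs^{-(T-1)/2}$. Lemma~\ref{lmm:shear}, with $\sigma_0=1$ and $G=(\Lambda+K)\sqrt n$, now gives \eqref{eq:escapelarge}.
\end{proof}

\appendix

\section{Lower bounds}
\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In this proof the samples are drawn from the mixture itself, with no change of signs.

\medskip
\emph{Step 1: The case $\phi=0$.} We show that
\begin{equation}
\Pb[|\alpha_t|\ge s/4]\le\gamma+\frac{Ce^{4s^2t}}{ns^4}.
\label{eq:orth}
\end{equation}
By (E1) and Theorem~\ref{thm:norm}, with probability at least $1-\gamma$,
\begin{equation}
\|\E_n[YY^\top]\|\le1+2s^2\qquad\text{and}\qquad r_k\le C(s+k^{-1/2})\quad\text{for all }k\ge1.
\label{eq:good}
\end{equation}
Condition on the projections of the samples onto $\theta_*^\perp$. They are independent of the vector $v=(\ip{\eta_*}{Y_i})_{i\le n}$. Let $\mathcal G$ be the set of $v\in\R^n$ for which \eqref{eq:good} holds. Replacing $v$ by $-v$ reflects the data in $\theta_*^\perp$. This reflection fixes $\theta_0$, so it reflects the whole trajectory. Hence $\mathcal G$ is symmetric and $\alpha_t$ is an odd function of $v$.

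Let $v,v'\in\mathcal G$ have trajectories $\theta_k$ and $\theta_k'$. The numbers $\ip{\theta_0}{Y_i}$ do not depend on $v$, so $\|\theta_1-\theta_1'\|\le\|v-v'\|/\sqrt n$. Since $0\preceq J_n\preceq\E_n[YY^\top]$, the map $f_n$ is $(1+2s^2)$-Lipschitz. Write $f_n(\theta)=\frac1n\mathbf Y^\top\tanh(\mathbf Y\theta)$, where $\mathbf Y$ is the $n\times d$ data matrix. The two data matrices have norm $O(\sqrt n)$ and differ by $\|v-v'\|$ in norm. So at any $\theta$ the two EM maps differ by at most $Cr\|v-v'\|/\sqrt n$. For $k\ge1$ this gives
\[
\|\theta_{k+1}-\theta_{k+1}'\|\le(1+2s^2)\|\theta_k-\theta_k'\|+C(s+k^{-1/2})\frac{\|v-v'\|}{\sqrt n}.
\]
Because $\sum_{k\ge1}(1+2s^2)^{-k}(s+k^{-1/2})\le C/s$, the function $\alpha_t$ is $L$-Lipschitz on $\mathcal G$, with $L=Ce^{2s^2t}/(s\sqrt n)$.

Extend it to an $L$-Lipschitz function on $\R^n$, and take the odd part of the extension. The result is $L$-Lipschitz, agrees with $\alpha_t$ on $\mathcal G$, and has mean zero. The coordinates of $v$ are independent, with density proportional to $e^{-U}$, where $U(x)=x^2/2-\log\cosh(sx)$ satisfies $U''\ge\frac34$. By the Brascamp--Lieb inequality \cite{BL}, an $L$-Lipschitz function of $v$ has variance at most $\frac43L^2$. Chebyshev's inequality now gives \eqref{eq:orth}.

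\medskip
\emph{Step 2: General $\phi$.} Let $\nu$ be as in \eqref{eq:nu}. Since $\ip{\eta_*}\nu\ge\frac34$, the event $\ell(\theta_t,\theta_*)\le s/2$ implies $|\ip{\theta_t}\nu|\ge s/4$. If the data are drawn from $P_{s\nu}$, Step 1 bounds the probability of the latter event. The density of $P_\theta$ with respect to $N(0,I_d)$ is $e^{-\|\theta\|^2/2}\cosh\ip\theta y\ge e^{-\|\theta\|^2/2}$. The inner product of two such densities in $L^2(N(0,I_d))$ is $\cosh\ip\theta{\theta'}$. Hence
\[
\chi^2(P_{\theta_*}\|P_{s\nu})\le2e^{s^2/2}\Big(\cosh(s^2)-\cosh\big(s^2\sqrt{1-\phi^2}\big)\Big)\le Cs^4\phi^2.
\]
The likelihood ratio of $n$ samples thus has second moment at most $e^{Cns^4\phi^2}$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
Change the signs of the samples so that $g_i=\ip{\eta_0}{Y_i}\ge0$. Then $Y_i=g_i\eta_0+U_i$, where the $U_i$ are independent samples from the mixture with centers $\pm\theta_*$ in the hyperplane $\eta_0^\perp$. Given $U_i$, the sum $\sum_{j\ne i}\ip{U_i}{U_j}$ is centered and subgaussian, with variance proxy at most $n(\ip{U_i}{\theta_*}^2+\|U_i\|^2)$. By Gaussian and $\chi^2$ tail bounds, with probability $1-O(1/n)$ we have, for all $i$,
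\[
g_i\ge n^{-2},\qquad\frac d2\le\|U_i\|^2\le\|Y_i\|^2=O(d),\qquad|\E_n[\ip{\eta_*}U]|=O\Big(s\sqrt{\frac{\log n}n}\Big),
\]
and
\[
\Big|\sum_{j\ne i}\ip{U_i}{U_j}\Big|=O\Big(\sqrt{n\log n}\,\big(s^2+s\sqrt{\log n}+\sqrt d\big)\Big)\le\frac d4.
\]
The last step uses $s^2=dn^{-3/4}$ and the fact that $n$ and $d/(n\log n)$ are large. It follows that $\ip{Y_i}{\E_n[Y]}\ge d/(4n)$ for all $i$.

We show by induction that $\tanh\ip{\theta_t}{Y_i}\ge1-n^{-2}$ for all $i$ and $t$. For $t=0$ this holds because $\ip{\theta_0}{Y_i}\ge n$. If it holds at time $t$, then $\|\theta_{t+1}-\E_n[Y]\|=O(\sqrt d/n^2)$. Hence $\ip{\theta_{t+1}}{Y_i}\ge d/(8n)\ge2\log n$, which gives the claim at time $t+1$. Consequently
\[
|\alpha_{t+1}|\le|\E_n[\ip{\eta_*}U]|+O(\sqrt d/n^2)\le s/2
\]
for all $t\ge0$. Since also $\alpha_0=0$, we have $\ell(\theta_t,\theta_*)\ge s/2$ for all $t$.
\end{proof}

\begin{thebibliography}{JGNKJ17}

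\bibitem[BL76]{BL}
H.~J. Brascamp and E.~H. Lieb.
On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation.
\emph{J. Funct. Anal.}, 22:366--389, 1976.

\bibitem[Bou02]{Bou}
O.~Bousquet.
A Bennett concentration inequality and its application to suprema of empirical processes.
\emph{C. R. Math. Acad. Sci. Paris}, 334:495--500, 2002.

\bibitem[BWY17]{BWY}
S.~Balakrishnan, M.~J. Wainwright, and B.~Yu.
Statistical guarantees for the EM algorithm: From population to sample-based analysis.
\emph{Ann. Statist.}, 45:77--120, 2017.

\bibitem[CCFM19]{CCFM}
Y.~Chen, Y.~Chi, J.~Fan, and C.~Ma.
Gradient descent with random initialization: Fast global convergence for nonconvex phase retrieval.
\emph{Math. Program.}, 176:5--37, 2019.

\bibitem[CLM24]{CLM}
H.~Chardon, M.~Lerasle, and J.~Mourtada.
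Finite-sample performance of the maximum likelihood estimator in logistic regression.
arXiv:2411.02137, 2024.

\bibitem[DHK+20]{DHK}
R.~Dwivedi, N.~Ho, K.~Khamaru, M.~J. Wainwright, M.~I. Jordan, and B.~Yu.
Singularity, misspecification, and the convergence rate of EM.
\emph{Ann. Statist.}, 48, 2020. arXiv:1810.00828.

\bibitem[DLR77]{DLR}
A.~P. Dempster, N.~M. Laird, and D.~B. Rubin.
Maximum likelihood from incomplete data via the EM algorithm.
\emph{J. Roy. Statist. Soc. Ser. B}, 39:1--38, 1977.

\bibitem[DTZ17]{DTZ}
C.~Daskalakis, C.~Tzamos, and M.~Zampetakis.
Ten steps of EM suffice for mixtures of two Gaussians.
In \emph{Conference on Learning Theory}, 2017. Full version: arXiv:1609.00368.

\bibitem[GK06]{GK}
E.~Gin\'e and V.~Koltchinskii.
Concentration inequalities and asymptotic results for ratio type empirical processes.
\emph{Ann. Probab.}, 34:1143--1216, 2006.

\bibitem[JGNKJ17]{JGNKJ}
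C.~Jin, R.~Ge, P.~Netrapalli, S.~M. Kakade, and M.~I. Jordan.
How to escape saddle points efficiently.
In \emph{International Conference on Machine Learning}, 2017.

\bibitem[KB16]{KB}
J.~M. Klusowski and W.~D. Brinda.
Statistical guarantees for estimating the centers of a two-component Gaussian mixture by EM.
arXiv:1608.02280, 2016.

\bibitem[LSC+26]{LSC}
R.~R. Lederman, D.~Silva-S\'anchez, Z.~Chen, G.~Mordant, A.~Balanov, and T.~Bendory.
The catastrophic failure of the $k$-means algorithm in high dimensions, and how Hartigan's algorithm avoids it.
arXiv:2602.09936, 2026.

\bibitem[MBM18]{MBM}
S.~Mei, Y.~Bai, and A.~Montanari.
The landscape of empirical risk for nonconvex losses.
\emph{Ann. Statist.}, 46:2747--2774, 2018.

\bibitem[SL25]{SL}
D.~Silva-S\'anchez and R.~R. Lederman.
An observation on Lloyd's $k$-means algorithm in high dimensions.
arXiv:2506.14952, 2025.

\bibitem[Ver18]{Ver}
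R.~Vershynin.
\emph{High-Dimensional Probability}.
Cambridge University Press, 2018.

\bibitem[WB21]{WB}
N.~Weinberger and G.~Bresler.
The EM algorithm is adaptively-optimal for unbalanced symmetric Gaussian mixtures.
arXiv:2103.15653, 2021.

\bibitem[WZ21]{WZ}
Y.~Wu and H.~H. Zhou.
Randomly initialized EM algorithm for two-component Gaussian mixture achieves near optimality in $O(\sqrt n)$ iterations.
\emph{Math. Stat. Learn.}, 4:143--220, 2021. Numbering refers to the preprint arXiv:1908.10935 (2019).

\bibitem[XHM16]{XHM}
J.~Xu, D.~Hsu, and A.~Maleki.
Global analysis of expectation maximization for mixtures of two Gaussians.
In \emph{Advances in Neural Information Processing Systems 29}, 2016.

\end{thebibliography}

\end{document}
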